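\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lift}[1]{\langle #1\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{A normal form at the corners for the earring and bypass correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herald and Kirk showed that the perturbed traceless $SU(2)$ character varieties of the earring and bypass tangles are genus three surfaces which fold over each of two pillowcases, and that the resulting Lagrangian correspondences double circles and turn arcs into figure eight curves. We give a short proof of both theorems. One first-order calculation, valid for both tangles, puts the correspondence into a polar normal form at each corner of the pillowcase. The folds and the figure eights are read off from this form.
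\end{abstract}

\maketitle

\section{Introduction}

Kronheimer and Mrowka keep reducible connections out of singular instanton homology by marking a knot or web near a base point \cite{KM1,KM2}. We consider two markings. The \emph{earring} is a small meridian circle, joined to the strand by an arc dual to $w_2$. In the \emph{bypass}, the strand splits at one trivalent vertex and rejoins at another. Marking one strand of the product tangle $(S^2,4)\times[0,1]$ in either way gives a cobordism from the four-punctured sphere to itself.

The traceless $SU(2)$ character varieties of the two ends are pillowcases $P_0$ and $P_1$, and the product structure gives an identification $\Psi:P_0\to P_1$. A star denotes the complement of the four corners. Let $N_s$ be the traceless character variety of \emph{either} marked tangle, with the holonomy perturbation of \cite{CHKK,HK} and perturbation parameter $s$. Restriction to the ends is a map
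\[
u_s=(\pi_0,\pi_1):N_s\to P_0\times P_1 .
\]
We give a new proof of the two main theorems of Herald and Kirk \cite{HK}. The first says that $u_s$ is what they call a Lagrangian bifold immersion.

\begin{theoremABC}\label{thmA}
For all small $s\neq0$, $N_s$ is a closed orientable surface of genus three, and $u_s$ is a Lagrangian immersion into $P_0^*\times P_1^*$. The maps $\pi_0$ and $\pi_1$ have only fold singularities and have the same critical set. This set consists of four disjoint circles, which separate $N_s$ into two four-holed spheres. Each of $\pi_0,\pi_1$ embeds these circles as the boundaries of four disjoint discs about the corners, and embeds each four-holed sphere onto the complement of the open discs. The discs shrink to the corners as $s\to0$.
\end{theoremABC}

The second describes the Weinstein composition $(u_s)_*g$ of $u_s$ with an immersed curve $g$. Brackets denote regular homotopy classes, $D$ is the doubling operation, and $F8$ replaces an arc by a figure eight curve running along it. The definitions are recalled in Section \ref{sec:curves}.

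\begin{theoremABC}\label{thmB}
Let $g$ be an immersed circle or a good arc in $P_0^*$. For all small $s\ne0$, $g$ is composable with $u_s$, and
\[
[(u_s)_*g]=\begin{cases}\Psi(F8[g])&\text{if $g$ is a good arc,}\\ \Psi(D[g])&\text{if $g$ is a circle.}\end{cases}
\]
Consequently $\lim_{s\to0}(u_s)_*$ is a well defined function on regular homotopy classes of immersed curves.
\end{theoremABC}

\subsection{Relation to \cite{HK}}
The difficulty in both theorems lies at the corners. Our approach there is to consider all the $N_s$ at once and to treat $s$ as a function on their union. This union has coordinates $(r,\alpha,\tau)$ in which
\begin{equation}\label{eq:intro}
\pi_0=re^{i\alpha},\qquad \pi_1=re^{i\tau}+O(r^2),\qquad s=\pm\tfrac12\, r\sin(\tau-\alpha)+O(r^2).
\end{equation}
The folds of both projections come from the extrema of the sine. Over an arc ending at the corner, $\alpha$ is nearly constant, so $s$ is nearly a linear function of $\pi_1$. Its level curves pass the corner on one side, and this produces one lobe of the figure eight.

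Formula \eqref{eq:intro} replaces several parts of the argument in \cite{HK}. We need no second-order expansion of the defining equations (Section 3 there), because the one relevant coefficient is forced by the relation in the boundary group. We need none of the three involutions of $N_s$ (Section 5 there). We also avoid the explicit representations over the bottom edge, and the homotopies reducing a general arc to that edge (Section 6 there). Finally, we check the Lagrangian property directly instead of invoking the general theorem of \cite{CHK}.

The equations defining $N_s$ are taken from \cite{CHKK,HK}. So are the gauge slice, the device of dividing one equation by $s$, and the rotating coordinates $x,y$ used below. No result of those papers about the solutions is assumed.

\subsection{Context}
Figure eight curves arose in the work of Hedden, Herald and Kirk on the trivial tangle with an earring \cite{HHK}. For the earring cobordism, Cazassus, Herald, Kirk and Kotelskiy \cite{CHKK} identified the genus three surface and showed that arcs go to homology figure eights. They conjectured the sharper statement which \cite{HK} then proved. For a later use of the earring correspondence, see \cite{Smith}. Our verification of the Lagrangian property uses \v Severa's central extension \cite{Sev}, which builds on the formulas of Alekseev, Malkin and Meinrenken \cite{AMM}.

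\section{The equations for the earring and bypass tangles}\label{sec:eq}

We regard $SU(2)$ as the unit quaternions and write $\bar g$ for $g^{-1}$. The traceless elements form the unit sphere $\Sph$ in $\RR^3=\operatorname{span}(\bi,\bj,\bk)$, and $vv'=-v\cdot v'+v\times v'$ for $v,v'\in\RR^3$. A plain $i$ is the complex unit. A loop and its image under a representation are denoted by the same letter.

\subsection{The pillowcase}
A traceless representation of $\langle a,b,e,f\mid ba=ef\rangle$ is a triple $(b,a,f)$ in $\Sph$ with $\Real(ba\bar f)=0$, that is, a \emph{coplanar} triple. Choose a unit vector $n\perp a$ with $b,f\in\operatorname{span}(a,n)$ and write
\begin{equation}\label{eq:coords}
b=\cos\gamma\,a+\sin\gamma\,n,\qquad f=\cos\theta\,a+\sin\theta\,n .
\end{equation}
This identifies the space of conjugacy classes with $P=T/\pm1$, where $T=(\RR/2\pi\ZZ)^2$ has coordinates $(\gamma,\theta)$. The corners are the images of the four fixed points of $-1$, and they correspond to collinear triples. The Atiyah--Bott--Goldman form on $P^*$ is a nonzero constant multiple of $\omega=\dd\gamma\wedge\dd\theta$ \cite[Theorem B]{CHK}. We orient $T$ by $\omega$.

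\subsection{The character varieties}
For both tangles, the complement of the tangle and its two perturbation curves has fundamental group
\[
\Pi=\langle a,b,f,h,p,q\mid [p,bh],\ [q,f\bar ah]\rangle
\]
(see \cite[Section 2]{HK} for the diagrams). Put $m=pq$. The meridians at one end are $a,b,f$ and $e=ba\bar f$. Those at the other end are $f$ and
\[
c=\bar mbm,\qquad e'=\bar qeq,\qquad d=\bar ce'f .
\]
The relations of $\Pi$ say that $\bar bpb=hp\bar h$ and $a\bar fqf\bar a=hq\bar h$. Hence
\begin{equation}\label{eq:d}
d=\bar m\,(\bar bpb)(a\bar fqf\bar a)\,a=\bar mhm\bar ha .
\end{equation}
Define $l=m\bar ha$ for the earring and $l=\bar ha$ for the bypass. By definition, $N_s$ consists of the conjugacy classes of representations of $\Pi$ for which $a,b,e,f,h,d$ are traceless,
\begin{equation}\label{eq:pert}
p=\exp\big(s\Ima(bh)\big),\qquad q=\exp\big(s\Ima(f\bar ah)\big),
\end{equation}
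and one further condition holds: $l$ anticommutes with $h$ for the earring, and $l$ is traceless for the bypass. Note that \eqref{eq:pert} implies the relations of $\Pi$.

The restriction maps are $\pi_0=[b,a,f]$ and $\pi_1=[c,d,f]$. The map $\Psi$ matches these two ordered triples, so from now on we write $P_0=P_1=P$ and $\Psi=\mathrm{id}$. The two ends have opposite boundary orientations, so the Lagrangian condition is $\pi_0^*\omega=\pi_1^*\omega$.

\begin{lemma}\label{lem:unify}
For small $s$, the further condition is equivalent to $\Real l=0$ for the earring as well.
\end{lemma}

\begin{proof}
A unit quaternion anticommutes with $h$ exactly when it is traceless and perpendicular to $h$. Suppose that $\Real l=0$. Since $d=\bar mhl$ and $a=h\bar ml$,
\[
0=\Real d+\Real a=\Real\big(\bar m(hl+lh)\big)=-2(h\cdot l)\Real m .
\]
As $m$ is close to $1$, it follows that $h\cdot l=0$.
\end{proof}

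\subsection{A slice}
Conjugate so that \eqref{eq:coords} holds with $a=\bi$ and $n=\bj$, and define $p,q$ by \eqref{eq:pert}. It remains to solve $\Real l=0=\Real d$ for $(\gamma,\theta,h)\in T\times\Sph$. Write
\[
h=\nu\,\bi+\sqrt{1-\nu^2}\,u,\qquad u=\cos\tau\,\bj+\sin\tau\,\bk .
\]
At $s=0$ we have $\Real l=\nu$. So for small $s$ the equation $\Real l=0$ has a unique solution $\nu=\nu(s,\gamma,\theta,\tau)$, which is smooth and vanishes at $s=0$. After this substitution, every loop becomes a smooth function of $(s,\gamma,\theta,\tau)$, and the only equation left is $\Real d=0$. Conjugation by $\bi$ acts as the free involution
\[
\iota(s,\gamma,\theta,\tau)=(s,-\gamma,-\theta,\tau+\pi).
\]
The two tangles now differ only in the function $\nu$, and Section \ref{sec:normal} uses no formula for it.

\section{Expansion in $s$ and the normal form}\label{sec:normal}

The symbol $O(s^k)$ stands for $s^k$ times a smooth function. We have $h=u+O(s)$ and $m=1+s\xi+O(s^2)$, where $\xi=\Ima(bu)+\Ima(f\bar au)$. Therefore
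\begin{equation}\label{eq:first}
c=b+2s\,b\times\xi+O(s^2),\qquad d=a-2s\big(\xi-(\xi\cdot u)u\big)a+O(s^2),
\end{equation}
the second formula coming from \eqref{eq:d}. Set
\[
Z=\sin\gamma+i\sin\theta,\qquad x+iy=Ze^{-i\tau}.
\]
The function $Z$ vanishes exactly at the fixed points of $T$. Since $u\cdot a=0$ and $\xi\cdot a=\sin\gamma\sin\tau-\sin\theta\cos\tau=-y$, formula \eqref{eq:first} gives
\[
\Real d=-2sE,\qquad E=y+O(s).
\]
Let $V=\{E=0\}$, and let $V_s$ be the part of $V$ with a given value of $s$. For $s\ne0$, $V_s$ is the set of solutions in the slice. On all of $V$ the elements $c,d,f$ and $cd\bar f=e'$ are traceless, so $(c,d,f)$ is a coplanar triple. Thus $\pi_0$ and $\pi_1$ are defined on $V$, and they agree on $V_0$.

\subsection{Away from the corners}

\begin{lemma}\label{lem:away}
Let $K\subset P^*$ be compact. For small $s$, the part of $V_s/\iota$ over a neighborhood of $K$ is the union of two disjoint smooth sections $\rho_s^\pm$ of $\pi_0$. They depend smoothly on $s$, and $\rho_0^\pm$ is given by $e^{i\tau}=\pm Z/|Z|$. The maps $\pi_1\circ\rho_s^\pm$ converge smoothly to the identity as $s\to0$.
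\end{lemma}

\begin{proof}
For $Z\ne0$, the function $\tau\mapsto y$ has exactly two zeros, $e^{i\tau}=\pm Z/|Z|$. Both are simple, and both conditions are $\iota$-invariant. Apply the implicit function theorem to $E$, and recall that $\pi_1=\pi_0$ on $V_0$.
\end{proof}

\subsection{At a corner}
Choose a fixed point of $T$. Let $\ep_1,\ep_2\in\{\pm1\}$ be the values of $\cos\gamma,\cos\theta$ there, and put $\ep=\ep_1\ep_2$. Near this point $Z$ is a chart on $T$, and it preserves orientation exactly when $\ep=1$. The chart identifies a neighborhood of the corner in $P$ with a disc modulo $Z\sim-Z$. Write $Z=re^{i\alpha}$. The symbol $O(r^k)$ stands for $r^k$ times a function of $(r,\alpha,\tau)$ which is smooth up to and including $r=0$.

\begin{proposition}\label{prop:normal}
There are $r_0,s_0>0$ such that the part of $V$ with $|s|<s_0$ lying over the disc $r\le r_0$ is the graph of a smooth function $s=s(Z,\tau)$. On this graph $\pi_0=[Z]$ and $\pi_1=[Z']$, where
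\begin{equation}\label{eq:normal}
s=\tfrac{\ep}{2}\,r\sin(\tau-\alpha)+O(r^2),\qquad Z'=re^{i\tau}+O(r^2).
\end{equation}
The involution $\iota$ sends $(Z,\tau,Z')$ to $(-Z,\tau+\pi,-Z')$.
\end{proposition}

\begin{proof}
Use $(s,x,y,\tau)$ as coordinates near the circle $\Gamma=\{s=x=y=0\}$. Write $\equiv$ for equality modulo functions vanishing to second order on $\Gamma$. Then $E\equiv y+\kappa s$ for some function $\kappa(\tau)$. So near $\Gamma$ the set $V$ is a manifold with coordinates $(s,x,\tau)$, on which $y\equiv-\kappa s$. We now work on $V$.

Put $u'=au=-\sin\tau\,\bj+\cos\tau\,\bk$. On $\Gamma$ we have $b=\ep_1a$, $f=\ep_2a$ and $\xi=\ep_1u'+\ep_2u$. Hence \eqref{eq:first} gives
\[
c\equiv\ep_1a+\sin\gamma\,\bj+2s(\ep u'-u),\qquad d\equiv a-2\ep_1s\,u,\qquad f\equiv\ep_2a+\sin\theta\,\bj .
\]
In particular $c\cdot d\equiv\ep_1$ and $f\cdot d\equiv\ep_2$. The components of $c$ and $f$ perpendicular to $d$ are therefore
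\[
c^\perp\equiv c-\ep_1d\equiv\sin\gamma\,\bj+2\ep s\,u',\qquad
f^\perp\equiv f-\ep_2d\equiv\sin\theta\,\bj+2\ep s\,u .
\]
Rotating this pair through the angle $\tau$, we obtain
\begin{equation}\label{eq:v}
\begin{aligned}
v&:=\cos\tau\,c^\perp+\sin\tau\,f^\perp\equiv x\,\bj+2\ep s\,\bk,\\
v'&:=-\sin\tau\,c^\perp+\cos\tau\,f^\perp\equiv(y+2\ep s)\,\bj .
\end{aligned}
\end{equation}
Because $(c,d,f)$ is coplanar, $v\times v'=0$. The quadratic part of $v\times v'$ in $(s,x)$ is $2\ep(2\ep-\kappa)s^2\,\bk\times\bj$. Thus $\kappa=2\ep$.

Since $\kappa\neq0$, we can solve $E=0$ for $s$ near $\Gamma$, and $s\equiv-\ep y/2$. By Taylor's theorem, a smooth function of $(Z,\tau)$ vanishing to second order on $\Gamma$ is $O(r^2)$. As $y=r\sin(\alpha-\tau)$, this proves the formula for $s$.

Now \eqref{eq:v} reads $v=x\,\bj-y\,\bk+O(r^2)$ and $v'=O(r^2)$. So $|v|=r+O(r^2)$, and $n=v/|v|$ is smooth in $(r,\alpha,\tau)$ up to $r=0$. This unit vector is perpendicular to $d$, and $c,f\in\operatorname{span}(d,n)$. Use it in \eqref{eq:coords} to assign angles to $(c,d,f)$. Their cosines $c\cdot d$ and $f\cdot d$ are close to $\ep_1$ and $\ep_2$, so the resulting point of $T$ lies in our chart. Its coordinate is
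\[
Z'=c\cdot n+i\,f\cdot n=e^{i\tau}(v\cdot n+i\,v'\cdot n)=re^{i\tau}+O(r^2).
\]
Finally, $\iota$ preserves $\pi_1$, so it sends $Z'$ to $\pm Z'$. The last formula shows that the sign is negative.
\end{proof}

We shrink $r_0$ freely in what follows. On the graph, $\partial s/\partial y\neq0$, and $s\ne0$ forces both $Z\ne0$ and $Z'\neq0$. Together with Lemma \ref{lem:away}, this shows that for small $s\ne0$ the set $V_s$ is a smooth closed surface on which $\pi_0$ and $\pi_1$ miss the corners. A non-collinear triple determines $(\gamma,\theta)$ up to sign and has stabilizer $\pm1$. Hence two points of $V_s$ are conjugate only if they lie in the same $\iota$-orbit, and
\[
N_s=V_s/\iota .
\]

\section{Restriction to $P_0\times P_1$}\label{sec:A}

\subsection{The folds}
Recall that a fold singularity is one with local model $(\alpha,t)\mapsto(\alpha,t^2)$.

\begin{proposition}\label{prop:fold}
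Let $s\ne0$ be small, and let $\pi$ be either $\pi_0$ or $\pi_1$. Then $\pi:N_s\to P^*$ has only fold singularities. Its critical set consists of four circles, which map diffeomorphically onto the boundaries of disjoint discs of radius $O(s)$ about the corners. The map $\pi$ misses the open discs, and the rest of $N_s$ is a trivial two-sheeted cover of the complement of the closed discs.
\end{proposition}

\begin{proof}
We take $s>0$. For $s<0$, exchange maxima and minima.

First consider $\pi_0$ near a corner. By \eqref{eq:normal}, $V_s$ is given by $rF(r,\alpha,\tau)=s$, where $F=\frac\ep2\sin(\tau-\alpha)+O(r)$. If $r_0$ is small, each function $F(r,\alpha,\cdot)$ has exactly two critical points, both nondegenerate. Its minimum is negative, and its maximum is a smooth function $\mu(r,\alpha)=\frac12+O(r)$ with $\partial_r(r\mu)>0$. So the equation $r\mu=s$ defines a smooth simple closed curve $r=2s+O(s^2)$, a graph over the $\alpha$-circle.

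Over a point inside this curve $V_s$ has no points, and over a point on it $V_s$ has exactly one. Over a point outside it there are exactly two. These are regular points of the projection, and they are distinguished by the sign of $\partial_\tau F$. Near a maximum, the Morse lemma with parameters replaces $\tau$ by a coordinate $t$ with $rF=r\mu-t^2$. Then $V_s=\{r\mu-s=t^2\}$ has coordinates $(\alpha,t)$. In the coordinates $(\alpha,r\mu-s)$ on the target, the projection is $(\alpha,t)\mapsto(\alpha,t^2)$. The curve, the fold circle and the two sheets are $\iota$-invariant, so this description descends to $N_s$.

For $\pi_1$, write $Z'=r'e^{i\beta}$. By \eqref{eq:normal}, $r'=r+O(r^2)$ and $\beta=\tau+O(r)$. So $(r',\beta,\alpha)$ are also coordinates near $r=0$, and
\[
s=r'\big(\tfrac\ep2\sin(\beta-\alpha)+O(r')\big).
\]
The argument above applies again, with $(r',\beta)$ as base coordinates and $\alpha$ as fiber coordinate. By Lemma \ref{lem:away}, for small $s$ these coordinates cover every point which $\pi_1$ sends into a fixed small neighborhood of the corner.

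The same lemma shows that $\pi_0$ and $\pi_1$ are local diffeomorphisms outside the four corner regions. Hence, off its critical set, $\pi$ is a proper local diffeomorphism to the complement of the four closed discs, and so a covering. It is two-sheeted and trivial around each boundary circle. The boundary loops generate the fundamental group of a four-holed sphere, so the covering is trivial.
\end{proof}

\subsection{The Lagrangian property}
The general theorem of \cite{CHK} is used for this purpose in \cite{HK}. Here is a direct argument.

\begin{proposition}\label{prop:lag}
On $N_s$ we have $\pi_0^*\omega=\pi_1^*\omega$.
\end{proposition}

\begin{proof}
Following \cite{Sev}, consider pairs $(\phi,\eta)$ consisting of a smooth map $\phi:V_s\to SU(2)$ and a real $2$-form $\eta$ on $V_s$, with the product
\[
(\phi,\eta)(\chi,\eta')=\big(\phi\chi,\ \eta+\eta'+\Real(\bar\phi\,\dd\phi\wedge\dd\chi\,\bar\chi)\big).
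\]
This is associative, by the Leibniz rule and the conjugation invariance of $\Real$. We obtain a group in which the pairs $(\pm1,\eta)$ are central. Put $\lift\phi=(\phi,0)$. Then $\lift\phi^{-1}=\lift{\bar\phi}$, and $\lift\phi\lift\chi=\lift{\phi\chi}$ whenever $\phi$ or $\chi$ is constant. We need four identities, each of which may be checked locally.

(1) \emph{If $v$ is traceless, then $\lift\phi\lift v\lift\phi^{-1}=\lift{\phi v\bar\phi}$.} For $v=\bi$, write $\bar\phi\,\dd\phi=L_1\bi+L_2\bj+L_3\bk$. The $2$-form on the left side is $L_1\wedge L_1-L_2\wedge L_2-L_3\wedge L_3=0$. In general, write $v=\chi\bi\bar\chi$ and apply this case to $\chi$ and to $\phi\chi$.

(2) \emph{If $v$, $v'$ and $vv'$ are traceless, then $\lift v\lift{v'}=\lift{vv'}$.} By (1) we may conjugate $(v,v')$ to the constant pair $(\bi,\bj)$.

(3) \emph{If $(b,a,f)$ is a coplanar, non-collinear triple in $\Sph$ with angles $(\gamma,\theta)$, then $\lift b\lift a\lift f^{-1}=(ba\bar f,-\dd\gamma\wedge\dd\theta)$.} By (1) we may take $(b,a,f)=(e^{\gamma\bk}\bi,\bi,e^{\theta\bk}\bi)$. The product is then $\lift{e^{\gamma\bk}}\lift{e^{\theta\bk}}\lift\bi$.

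(4) \emph{$\lift\lambda$ commutes with $\lift{\exp(s\Ima\lambda)}$.} The commutator is central, so it is unchanged by simultaneous conjugation. Where $\lambda\ne\pm1$ we may therefore take $\lambda=e^{t\bi}$, and the claim follows from $\dd t\wedge\dd(s\sin t)=0$. It is clear where $\lambda$ is locally constant, and it holds everywhere by continuity.

By (4), sending each of $a,b,f,h,p,q$ to its bracket defines a homomorphism $\Phi$ on $\Pi$. By (1), $\Phi(c)=\lift c$. We claim that $\Phi(d)=\lift d$. For the bypass, apply (1) and (2) to $d=(\bar mhm)(\bar ha)$. For the earring, \eqref{eq:d} can be rewritten in $\Pi$ as
\[
d=\bar m\,(hl\bar h\bar l)\,m\,(\bar hah).
\]
By (1), $\Phi(hl\bar h\bar l)=\lift{-l}\lift l^{-1}=\lift{-1}$, and so $\Phi(d)=\lift{-\bar hah}=\lift d$.

Now apply $\Phi$ to the relation $cd\bar f=\bar q(ba\bar f)q$. By (3) and (1), the left side becomes $(e',-\pi_1^*\omega)$ and the right side becomes $(e',-\pi_0^*\omega)$.
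\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop:fold}, $N_s$ is the double of a four-holed sphere, and so is a closed orientable surface of genus three. Proposition \ref{prop:lag} shows that $\pi_0$ and $\pi_1$ have the same critical set. At a critical point, $\ker\dd\pi_0$ is spanned by $\partial_\tau$, whereas $\partial_\tau Z'=ire^{i\tau}+O(r^2)\ne0$. Hence $u_s$ is an immersion, and it is Lagrangian by Proposition \ref{prop:lag}. The remaining assertions are contained in Proposition \ref{prop:fold}.
\end{proof}

\section{The correspondence on immersed curves}\label{sec:curves}

\subsection{Curves, composition, and the two operations}
We use the definitions of \cite[Section 6]{HK}. A \emph{good arc} $g:[0,\pi]\to P$ is the projection of an immersion $\hat g:\RR/2\pi\ZZ\to T$ which satisfies $\hat g(-\sigma)=-\hat g(\sigma)$ and meets the fixed points only at $\sigma=0,\pi$. Regular homotopies of good arcs are taken through good arcs. An \emph{immersed curve} is a finite union of immersed circles in $P^*$ and interiors of good arcs, up to reparameterization. All operations act on one component at a time.

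A curve $g$ is \emph{composable} with $u_s$ if it is transverse to $\pi_0$. The fiber product $\{(\sigma,\rho): g(\sigma)=\pi_0(\rho)\}$ is then a $1$-manifold, and $(u_s)_*g$ is the map $(\sigma,\rho)\mapsto\pi_1(\rho)$.

The \emph{double} $D[g]$ of a circle consists of two copies of it. For a good arc, extend $\hat g$ to an orientation-preserving immersion
\[
G:A=(\RR/2\pi\ZZ)\times[-1,1]\to T,\qquad G(\sigma,0)=\hat g(\sigma),\qquad G(-\sigma,-t)=-G(\sigma,t),
\]
so thin that only $(0,0)$ and $(\pi,0)$ go to fixed points. The \emph{figure eight} $F8[g]$ is the class of the image in $P^*$ of the graph $t=\cos\sigma$. It depends only on $[g]$, since thin equivariant tubular neighborhoods are unique up to isotopy and can be chosen in families.

\begin{lemma}\label{lem:graph}
The graph of any smooth function $\varphi:\RR/2\pi\ZZ\to[-1,1]$ with $\varphi(0)\varphi(\pi)<0$ projects to a curve in the class $F8[g]$.
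\end{lemma}

\begin{proof}
Interpolate linearly between $\varphi$ and whichever of $\pm\cos\sigma$ has the same sign at $0$. The intermediate graphs are immersed and miss $(0,0)$ and $(\pi,0)$. The graphs of $\cos\sigma$ and $-\cos\sigma$ have the same projection, since $(\sigma,t)\mapsto(-\sigma,-t)$ exchanges them.
\end{proof}

\subsection{The end of an arc}

\begin{lemma}\label{lem:end}
Let $g$ be a good arc and let $\delta>0$ be small. For all small $s\ne0$, the restriction of $g$ to $(0,\delta]$ is transverse to $\pi_0$, and its fiber product is an arc with endpoints $\rho_s^\pm(g(\delta))$. On this arc, $\pi_1$ lifts to a smooth graph $t=\varphi(\sigma)$ in $A$. The endpoints of the graph tend to $(\pm\delta,0)$ respectively as $s\to0$, and $\varphi(0)$ has the sign of $s$.
\end{lemma}

\begin{proof}
Use Proposition \ref{prop:normal} at the fixed point $\hat g(0)$. The function $Z(\hat g(\sigma))/\sigma$ is smooth and nonzero near $\sigma=0$. So for small $\sigma\ge0$ the curve $\hat g$ has the form $\alpha=\alpha(r)$, with $\alpha(r)$ smooth up to $r=0$. Let $\Sigma\subset V$ be the surface $\{\alpha=\alpha(r),\ r>0\}$. It is a punctured disc with coordinate $w=re^{i\tau}$. The fiber products in question are the level sets of $s$ on $\Sigma$, and transversality means that the level is regular. By \eqref{eq:normal},
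\[
Z'=w+O(r^2),\qquad s=\tfrac\ep2\Ima\big(e^{-i\alpha(0)}w\big)+O(r^2)\qquad\text{on }\Sigma .
\]
The derivatives of an $O(r^2)$ term with respect to $\Real w$ and $\Ima w$ are $O(r)$. Hence both functions extend across $w=0$ as $C^1$ functions, and $w\mapsto Z'$ is a $C^1$ diffeomorphism near $0$, smooth away from $0$. Using this diffeomorphism and $G$, identify $\Sigma$, near its puncture, with a punctured neighborhood of $(0,0)$ in $A$. Then $\pi_1$ becomes the projection to $P$, and $s$ becomes a $C^1$ function of $(\sigma,t)$.

On $\Sigma$, the function $s$ vanishes exactly where $y=0$, that is, where $\tau=\alpha(r)$ or $\tau=\alpha(r)+\pi$. There $\pi_1=\pi_0$, so $Z'=\pm Z$. By \eqref{eq:normal} the sign is positive in the first case and negative in the second. Thus the zero set of $s$ is the axis $t=0$, and $\rho_0^\pm(g(\sigma))$ corresponds to $(\pm\sigma,0)$.

Moreover $\partial_ts>0$ at $(0,0)$. Indeed, $\Ima(e^{-i\alpha(0)}Z')$ increases towards the left of $\hat g$ in the $Z$-plane, and the factor $\ep$ converts this into the left of $\hat g$ in $T$.

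Take $\delta$ so small that $\partial_ts>0$ on the closed disc $\Delta=\{|w|\le|Z(\hat g(\delta))|\}$. The zero set of $s$ in $\Delta$ is $[-\delta,\delta]\times\{0\}$, and it meets $\partial\Delta$ transversely. So each nearby level set is regular, and is a graph $t=\varphi(\sigma)$ with endpoints near $(\pm\delta,0)$. The function $\varphi$ has the sign of $s$. For $s\ne0$ the graph misses $(0,0)$, so it is smooth.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $g$ be an immersed circle. By Lemma \ref{lem:away}, for small $s\neq0$ it is composable with $u_s$, and $(u_s)_*g$ consists of the two curves $\pi_1\circ\rho_s^\pm\circ g$. Letting $s$ go to $0$ gives a regular homotopy from each of them to $g$. Hence $[(u_s)_*g]=D[g]$.

Now let $g$ be a good arc. Apply Lemma \ref{lem:end} to $g$, and also to the reversed arc with the orientation-preserving neighborhood $(\sigma,t)\mapsto G(\pi-\sigma,-t)$, using the same $\delta$. We obtain two graphs in $A$. The first has endpoints near $(\pm\delta,0)$, and its height at $\sigma=0$ has the sign of $s$. The second has endpoints near $(\pm(\pi-\delta),0)$, and its height at $\sigma=\pi$ has the opposite sign.

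Over $[\delta,\pi-\delta]$, Lemma \ref{lem:away} gives transversality, and the fiber product consists of the two arcs $\rho_s^\pm\circ g$. Their images under $\pi_1$ converge smoothly to $g$ as $s\to0$. So they lift to arcs in $A$ converging smoothly to $\sigma\mapsto(\pm\sigma,0)$, and for small $s$ these lifts are graphs too.

At each of the four junctions, the two lifts are close to the same point of $A\setminus\{(0,0),(\pi,0)\}$ and have the same image in $P^*$. They therefore agree, because the projection is a local diffeomorphism there. So the fiber product is one circle, and $(u_s)_*g$ lifts to the graph of a smooth function $\varphi$ on $\RR/2\pi\ZZ$ with $\varphi(0)\varphi(\pi)<0$. By Lemma \ref{lem:graph}, $[(u_s)_*g]=F8[g]$.

Both $D[g]$ and $F8[g]$ depend only on $[g]$, which gives the last assertion of the theorem. \qed

\section{An example}

Let $g$ be the bottom edge $\theta=0$, and take $s>0$. At the corner $[0,0]$ we have $\ep=1$ and $\alpha=0$. If the error terms in \eqref{eq:normal} are dropped, the fiber product is the curve $r\sin\tau=2s$, $0<\tau<\pi$, and its image is
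\[
Z'=2s(\cot\tau+i).
\]
This is the horizontal line tangent to the fold circle $|Z'|=2s$. Modulo $Z'\sim-Z'$, it arrives along one side of the edge, turns around the corner, and leaves along the other side. It agrees to first order with the exact curve $[\sigma,-2s\cos\sigma]=[-\sigma,2s\cos\sigma]$ computed for the bypass in \cite[Section 6]{HK}.

\end{document}
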